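\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{Remark}{Remark}{\bfseries}{\itshape}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arg}{\operatorname{Arg}}

\begin{document}
\title{Through the Eye of the Spiral:\\ 3D Morphs for Tree Drawings in Five Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that any two planar straight-line drawings of a tree, or of a forest, are connected by a crossing-free 3D morph with five linear steps. The best previous bound for $n$-vertex trees was $O(\log n)$, due to Arseneva et al., who asked whether a constant is possible. We also show that three steps are sometimes necessary. If one of two planar drawings of a tree is strictly upward, then three steps always suffice, and this is optimal.
\end{abstract}

\section{Introduction}

To \emph{morph} a drawing of a graph is to deform it continuously into another drawing of the same graph. One usually asks that no crossing appear along the way, and that the vertices follow simple trajectories.

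In the plane, a crossing-free morph can only connect drawings that are \emph{topologically equivalent}, which for a tree means that the edges appear in the same clockwise order around each vertex. For straight-line drawings, topological equivalence is also sufficient, by theorems of Cairns~\cite{cairns} and Thomassen~\cite{thomassen}. Alamdari et al.~\cite{alamdari} proved that $O(n)$ linear steps are enough for every $n$-vertex planar graph, and that even a path may need $\Omega(n)$ steps if it is drawn as a spiral.

We use the following terminology. We regard a graph as a topological space, whose \emph{points} are its vertices and the interior points of its edges. A \emph{straight-line drawing} is a map $\Delta$ from this space to $\mathbb R^3$ that is affine on each edge. It is \emph{crossing-free} if it is injective, and \emph{planar} if, in addition, it lies in the horizontal plane $\Pi$ that contains the input drawings. The \emph{linear morph} $\langle\Delta,\Delta'\rangle$ consists of the drawings $(1-t)\Delta+t\Delta'$ with $t\in[0,1]$, and it is crossing-free if all of them are. A \emph{crossing-free 3D morph with $k$ steps} is a sequence $\langle\Delta_0,\dots,\Delta_k\rangle$ in which every $\langle\Delta_{j-1},\Delta_j\rangle$ is a crossing-free linear morph.

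Arseneva et al.~\cite{pole} discovered that the third dimension saves many steps. They showed that any two planar straight-line drawings of an $n$-vertex tree, equivalent or not, can be morphed into each other with $O(\log n)$ steps. Their bound is linear in the Strahler number of the tree, and for paths they need just two steps. They left open whether a constant bound holds for all trees. Later, Arseneva, Gangopadhyay, and Istomina~\cite{grid} obtained a morph with $O(\sqrt n\log n)$ steps on a grid of polynomial volume, and Buchin et al.~\cite{buchin} obtained one with $O(n^2)$ steps for arbitrary planar graphs. To our knowledge, $O(\log n)$ has remained the best bound for trees.

Our main result answers the question of Arseneva et al.: \emph{five steps suffice for any two planar straight-line drawings of a forest} (Theorem~\ref{thm:five}). The difficulty is that sibling subtrees may spiral around their common parent, and that this may happen at every level of the tree. We treat all the levels at once. One step moves the vertices towards a common point outside $\Pi$, so that each subtree becomes minute compared with its earlier siblings. A second step slips each subtree through the eye of every larger spiral around it. After that, the geometry of the input no longer matters.

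As in~\cite{pole}, we morph both inputs to 3D drawings in which all root-to-leaf paths are monotone, and we arrange the subtrees in depth-first order. Moving vertices along the rays of a central projection is an operation that Buchin et al.~\cite{buchin} use to change the outer face of a drawing. The new ingredients are the use of this operation to give every vertex its own scale, and the step that then separates all the subtrees simultaneously.

We also ask how small the constant can be. We prove that the two-step bound for paths fails as soon as there is a single vertex of degree three: \emph{three steps are sometimes necessary} (Theorem~\ref{thm:lower}). This is tight for a standard class of target drawings. Call a planar drawing of a tree \emph{strictly upward} if, for some choice of the root and of the $y$-axis in $\Pi$, every vertex has a larger $y$-coordinate than its children; see~\cite{barrera} for planar morphs of such drawings. The lower bound holds even if one of the drawings is strictly upward, and in that case \emph{three steps always suffice} (Theorem~\ref{thm:three}). For two arbitrary drawings, we do not determine whether the worst case is three, four, or five.

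Sect.~\ref{sec:lower} contains the lower bound. In Sect.~\ref{sec:five} we construct the five-step morph, and in Sect.~\ref{sec:three} we shorten it for upward drawings. Sect.~\ref{sec:conclusions} lists the questions that remain open.

\section{Two steps do not suffice}\label{sec:lower}

In this section we compare a tree that has three spiraling legs with one that has three straight legs.

\begin{theorem}\label{thm:lower}
For every $n\ge52$, there are two topologically equivalent planar straight-line drawings $\Gamma,\Gamma'$ of an $n$-vertex tree, with $\Gamma'$ strictly upward, such that every crossing-free 3D morph from $\Gamma$ to $\Gamma'$ has at least three steps.
\end{theorem}

The proof uses the familiar fact that two points can trade places on a Y-shaped graph without meeting (see, e.g.,~\cite{abrams}), followed by a parity argument in the style of the Borsuk--Ulam theorem. We identify $\Pi$, and likewise the space of horizontal vectors, with $\mathbb C$. We write $z(\cdot)$ for the vertical coordinate and $\Arg$ for the principal argument.

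\begin{proof}
Consider the $52$-vertex tree formed by a center and three legs with $17$ edges each. Denote its points by $(j,\tau)$, where $j\in\{0,1,2\}$ is the leg and $\tau\in[0,17]$ is the distance from the center. Let $f(0)=0$, let $f(m)=(1+i)^{m-1}$ for integers $m\ge1$, and let $f$ be affine between consecutive integers. With $\omega=e^{2\pi i/3}$, define
\[
\Gamma(j,\tau)=\omega^jf(\tau),\qquad \Gamma'(j,\tau)=\omega^j\tau .
\]
Since $|f|$ is strictly increasing, $\Gamma$ is planar, and so is $\Gamma'$. The two drawings coincide for $\tau\le1$, hence they are topologically equivalent. Further, $\Gamma'$ is strictly upward if the root is the end of leg $0$ and this leg points up. For $n>52$, lengthen leg $0$ using the same formulas. As a morph restricts to any subtree, it is enough to treat $n=52$. Let $\theta$ be the continuous argument of $f$ on $[1,17]$ with $\theta(1)=0$. Then $\theta(17)=4\pi$.

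\medskip\noindent\emph{Exchanging two points.}
For $(s,\tau)$ in the rectangle $R=[0,3]\times[1,17]$ we define two distinct points $p$ and $q$ of the tree. For $s=0$, let $p=(0,\tau)$ and $q=(1,\tau)$. As $s$ runs through $[0,1]$, $[1,2]$, and $[2,3]$, first $p$ travels to $(2,\tau)$, then $q$ travels to $(0,\tau)$, and finally $p$ travels to $(1,\tau)$. Each trip goes through the center at uniform speed, while the other point stands still. For a drawing $\Delta$, let $\widehat\Delta(s,\tau)=\Delta(p)-\Delta(q)$. This function is continuous on $R$, and
\begin{equation}\label{eq:swap}
\widehat\Delta(3,\tau)=-\widehat\Delta(0,\tau).
\end{equation}

Let $a$ be the point that stands still and let $b$ be the one that travels. The ratios $\Gamma(b)/\Gamma(a)$ and $\Gamma'(b)/\Gamma'(a)$ have modulus at most $1$ and differ from $1$. Hence both principal arguments in
\[
\psi(s,\tau)=\theta(\tau)+\Arg\Bigl(1-\frac{\Gamma(b)}{\Gamma(a)}\Bigr)-\Arg\Bigl(1-\frac{\Gamma'(b)}{\Gamma'(a)}\Bigr)
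\]
lie in $(-\pi/2,\pi/2)$. When $s$ is an integer the two ratios are equal, so $\psi=\theta(\tau)$ whichever point is called $a$. Thus $\psi$ is a continuous argument of $\widehat\Gamma/\widehat{\Gamma'}$ on $R$, and
\begin{equation}\label{eq:psi}
\psi(0,\tau)=\psi(3,\tau),\qquad \psi(s,1)=0,\qquad \psi(s,17)>3\pi .
\end{equation}

\medskip\noindent\emph{The middle drawing.}
Suppose that $\langle\Gamma,\Delta,\Gamma'\rangle$ is crossing-free; taking $\Delta=\Gamma'$ covers one-step morphs. Then $\widehat\Delta$ is never zero, and it is never a negative multiple of $\widehat\Gamma$ or of $\widehat{\Gamma'}$. Therefore the denominator in
\[
\alpha=2\arctan\frac{z(\widehat\Gamma\times\widehat\Delta)}{|\widehat\Gamma|\,|\widehat\Delta|+\widehat\Gamma\cdot\widehat\Delta}
\]
is positive, and $\alpha\colon R\to(-\pi,\pi)$ is continuous; here $\times$ and $\cdot$ are the cross and dot products of $\mathbb R^3$. Define $\alpha'$ in the same way, with $\Gamma'$ in place of $\Gamma$. Wherever $\widehat\Delta$ is horizontal, the half-angle formula shows that $\alpha$ and $\alpha'$ are the signed angles from $\widehat\Gamma$ and from $\widehat{\Gamma'}$ to $\widehat\Delta$. At such points $\psi+\alpha-\alpha'$ is a multiple of $2\pi$. It follows that
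\[
F=z(\widehat\Delta)+i\,(\psi+\alpha-\alpha'-\pi)
\]
has no zero on $R$, so it has a continuous argument $\varphi$.

By~\eqref{eq:swap} and~\eqref{eq:psi}, we have $F(3,\tau)=-\overline{F(0,\tau)}$. Hence $\varphi(0,\tau)+\varphi(3,\tau)$ is an odd multiple of $\pi$, and by continuity it does not depend on $\tau$. On the side $\tau=1$ we have $\alpha=\alpha'$ and $\operatorname{Im}F=-\pi$. We may thus assume that $\varphi\in(-\pi,0)$ on this side, and then the sum is $-\pi$. On the side $\tau=17$ we have $\operatorname{Im}F>3\pi-2\pi-\pi=0$. Thus $\varphi\in(2\pi\ell,2\pi\ell+\pi)$ on this side, for a single integer $\ell$, and the sum is $4\pi\ell+\pi$. Since $4\pi\ell+\pi\ne-\pi$, we have a contradiction.\qed
\end{proof}

\section{Morphing two planar drawings of a tree in five steps}\label{sec:five}

We first associate two 3D drawings with every drawing of a tree in $\Pi$ (Section~\ref{sec:drawings}). We then describe the morph (Section~\ref{sec:procedure}) and prove that it is crossing-free (Section~\ref{sec:correct}). From now on, the coordinates are chosen so that $\Pi$ is the plane $z=1$.

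Let $T$ be a rooted tree with $n$ vertices, in which the children of each vertex are ordered. We write $T(c)$ for the subtree rooted at $c$. If $v$ is the parent of $c$, the \emph{branch} $B(c)$ consists of $T(c)$ and of the edge $vc$, without the point $v$. Let $\nu(v)\in\{0,\dots,n-1\}$ be the number of $v$ in the preorder traversal of $T$.

\subsection{The nested drawing and the separated drawing}\label{sec:drawings}

Fix a horizontal unit vector $u$ and two numbers $D\ge1$ and $0<\delta\le1$. A \emph{placement} is a straight-line drawing $P$ of $T$ in $\Pi$ with $|P(v)|\le D$ for every vertex $v$. A placement may have crossings and coinciding vertices. It is \emph{clear} if, for every vertex $v$ and every child $c$ of $v$,
\begin{itemize}
\item[(C1)] the distance from $P(v)$ to $P(T(c))$ is at least $\delta$, and
\item[(C2)] $|(1-t)(P(c)-P(v))+tu|\ge\delta$ for all $t\in[0,1]$.
\end{itemize}
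Any planar straight-line drawing is a clear placement, provided that $u$ is parallel to none of its edges, $D$ is large enough, and $\delta$ is small enough.

Let $K=6n^2D^2$, and choose $\eps$ with
\begin{equation}\label{eq:eps}
0<\eps\le\frac{\delta}{8nK}.
\end{equation}
For every vertex $v$, set $r_v=\eps^{\nu(v)}$ and $k_v=n-\nu(v)$. If $c$ is a child of $v$, then $r_c\le\eps r_v$. If $c$ and $d$ are siblings and $c$ precedes $d$, then
\begin{equation}\label{eq:siblings}
k_c\ge k_d+1\qquad\text{and}\qquad r_d\le\eps\, r_a\ \text{ for every vertex $a$ of $T(c)$.}
\end{equation}

The \emph{nested drawing} $X_P$ of a placement $P$ is given by
\[
X_P(v)=r_vP(v).
\]
The \emph{separated drawing} $Y_P$ agrees with $P$ at the root, and for every child $c$ of a vertex $v$ it satisfies
\[
Y_P(c)=Y_P(v)-k_c\,r_v\,P(v)+r_c\,u .
\]

\subsection{The morphing procedure}\label{sec:procedure}

Let $\Gamma$ and $\Gamma'$ be the given drawings. We use the same root, order, and parameters for both. The morph is
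\[
\mathcal M=\langle\,\Gamma,\ X_\Gamma,\ Y_\Gamma,\ Y_{\Gamma'},\ X_{\Gamma'},\ \Gamma'\,\rangle .
\]

\paragraph{Step 1 (nest).}
In $\langle\Gamma,X_\Gamma\rangle$ every vertex moves straight towards the origin. Seen from the origin, the drawing does not change. However, if $c$ precedes its sibling $d$, then $T(d)$ ends up much closer to the origin than any point of $T(c)$.

\paragraph{Step 2 (slip through).}
Let $v$ be the parent of $c$ and $d$. In $X_\Gamma$, the line through the origin and $v$ misses $T(c)$, however often $T(c)$ winds around it, and the whole of $T(d)$ is very close to this line. In $\langle X_\Gamma,Y_\Gamma\rangle$ the two subtrees slide along the line at different speeds, so that $T(d)$ passes through $T(c)$. This takes place at all vertices $v$ within the same step.

\paragraph{Step 3 (re-aim).}
The step $\langle Y_\Gamma,Y_{\Gamma'}\rangle$ turns each of these lines to the direction required by $\Gamma'$. The sibling subtrees now occupy disjoint ranges of heights, and the terms $r_cu$ keep the edges that lead to them apart.

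\paragraph{Steps 4 and 5 (undo).}
These are Steps 2 and 1 for $\Gamma'$, in reverse.

\subsection{Correctness of the morphing procedure}\label{sec:correct}

We begin with Step 1.

\begin{lemma}\label{lem:radial}
Let $\Gamma$ be a planar straight-line drawing of a graph in $\Pi$, and let $X(v)=r_v\Gamma(v)$ for arbitrary numbers $r_v>0$. Then $\langle\Gamma,X\rangle$ is crossing-free.
\end{lemma}

\begin{proof}
At time $t$, the vertex $v$ is at $(1-t+tr_v)\Gamma(v)$, a positive multiple of $\Gamma(v)$. Hence the central projection $x\mapsto x/z(x)$ sends every vertex to its position in $\Gamma$, and it maps every edge bijectively onto its segment in $\Gamma$. As $\Gamma$ is injective, distinct points of the graph have distinct projections.\qed
\end{proof}

For Steps 2 and 3, fix a placement $P$ and let $\Delta_t=(1-t)X_P+tY_P$. Given a vertex $v$ and a point $p$ of $T(v)$, define the \emph{depth} and the \emph{offset} of $p$ with respect to $v$ by
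\[
h_t(p)=z(\Delta_t(v))-z(\Delta_t(p)),\qquad
w_t(p)=\Delta_t(p)-\Delta_t(v)+h_t(p)\,P(v).
\]
The offset is the horizontal displacement of $p$ from the line through $\Delta_t(v)$ with direction $P(v)$. Both quantities vanish at $v$, are affine along each edge, and are affine in $t$. Two points of $T(v)$ coincide in $\Delta_t$ if and only if they have the same depth and the same offset.

\begin{lemma}\label{lem:estimates}
Let $P$ be a placement, let $c$ be a child of $v$, and let $t\in[0,1]$. With respect to $v$, the following hold.
\begin{itemize}
\item[(a)] $r_v/2\le h_t(c)\le nr_v$ and $w_t(c)=r_c\bigl((1-t)(P(c)-P(v))+tu\bigr)$. In particular, the $z$-coordinate strictly decreases along every root-to-leaf path of $\Delta_t$.
\item[(b)] Every $p\in B(c)$ satisfies
\[
0<h_t(p)\le h_t(c)+Kr_c,\qquad |w_t(p)|\le Kr_c,\qquad \frac{|w_t(p)|}{h_t(p)}\le\frac{2Kr_c}{r_v}.
\]
\item[(c)] If $c$ precedes its sibling $d$, then $h_1(p)-h_1(q)\ge r_v/2$ for all $p\in T(c)$ and $q\in B(d)$.
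\end{itemize}
\end{lemma}

\begin{proof}
The definitions give $h_0(c)=r_v-r_c$ and $w_0(c)=r_c(P(c)-P(v))$, as well as $h_1(c)=k_cr_v$ and $w_1(c)=r_cu$. Since $1\le k_c\le n$ and $r_c\le r_v/2$, part (a) follows. Note also that $|w_t(c)|\le2Dr_c$.

An edge from a vertex $a$ to one of its children has length at most $2nDr_a$, both in $X_P$ and in $Y_P$, and hence in $\Delta_t$. Therefore $|\Delta_t(p)-\Delta_t(c)|\le2n^2Dr_c$ for every $p\in T(c)$. Moving a point by a vector $e$ changes its depth by at most $|e|$ and its offset by at most $(1+D)|e|\le2D|e|$. Thus, for $p\in T(c)$,
\[
h_t(c)\le h_t(p)\le h_t(c)+Kr_c,\qquad |w_t(p)|\le(2D+4n^2D^2)r_c\le Kr_c .
\]
Together with $h_t(c)\ge r_v/2$, this proves (b) on $T(c)$. If $p\ne v$ is on the edge $vc$, then $(h_t(p),w_t(p))=\lambda\,(h_t(c),w_t(c))$ for some $\lambda\in(0,1]$, so (b) holds for $p$ as well.

For (c), we have $h_1(p)\ge k_cr_v$ and $h_1(q)\le k_dr_v+Kr_d\le(k_d+\frac12)r_v$. It remains to recall that $k_c\ge k_d+1$.\qed
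\end{proof}

\begin{lemma}\label{lem:slip}
The drawing $Y_P$ is crossing-free for every placement $P$. If $P$ is clear, then the whole linear morph $\langle X_P,Y_P\rangle$ is crossing-free.
\end{lemma}

\begin{proof}
Assume that $t=1$ or that $P$ is clear, and suppose that $\Delta_t(p)=\Delta_t(q)$ for two distinct points $p$ and $q$. By Lemma~\ref{lem:estimates}(a), they do not lie on a common root-to-leaf path. Hence, up to exchanging them, there is a vertex $v$ with children $c$ and $d$ such that $c$ precedes $d$, $p\in B(c)$, and $q\in B(d)$. With respect to $v$, we have $h_t(p)=h_t(q)$ and $w_t(p)=w_t(q)$.

\medskip\noindent\emph{Case 1: $p$ lies on the edge $vc$.}
We have $|w_t(c)|\ge\delta r_c$; this follows from $|u|=1$ if $t=1$, and from (C2) if $P$ is clear. By Lemma~\ref{lem:estimates}(a,b), \eqref{eq:eps}, and~\eqref{eq:siblings},
\[
\frac{|w_t(p)|}{h_t(p)}=\frac{|w_t(c)|}{h_t(c)}\ge\frac{\delta r_c}{nr_v}>\frac{2K\eps r_c}{r_v}\ge\frac{2Kr_d}{r_v}\ge\frac{|w_t(q)|}{h_t(q)},
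\]
a contradiction.

\medskip\noindent\emph{Case 2: $p$ lies in $T(c)$.}
By Lemma~\ref{lem:estimates}(c) we have $t<1$, so $P$ is clear. Let $\rho=z(X_P(p))$. This number is a convex combination of values $r_a$ with $a$ in $T(c)$, hence $r_d\le\eps\rho$ by~\eqref{eq:siblings}.

We first use the depths. As $z(X_P(q))>0$, we have $h_0(q)-h_0(p)\le\rho$. The equality $h_t(p)=h_t(q)$ and Lemma~\ref{lem:estimates}(c) then give
\begin{equation}\label{eq:time}
\frac{t\,r_v}{2}\le t\bigl(h_1(p)-h_1(q)\bigr)=(1-t)\bigl(h_0(q)-h_0(p)\bigr)\le(1-t)\rho .
\end{equation}

We now use the offsets. We have $w_0(p)=X_P(p)-\rho P(v)$, and the central projection $X_P(p)/\rho$ is a point of $P(T(c))$. Hence $|w_0(p)|\ge\delta\rho$ by (C1). By Lemma~\ref{lem:estimates}(b),
\[
|w_0(q)|\le Kr_d\le K\eps\rho,\qquad |w_1(p)-w_1(q)|\le2Kr_c\le2K\eps r_v .
\]
Combining these bounds with~\eqref{eq:time} and~\eqref{eq:eps}, we obtain
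\[
|w_t(p)-w_t(q)|\ge(1-t)\rho\,(\delta-K\eps)-2K\eps\,t\,r_v\ge(1-t)\rho\,(\delta-5K\eps)>0,
\]
again a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:five}
Any two planar straight-line drawings $\Gamma,\Gamma'$ of a forest are connected by a crossing-free 3D morph with five steps.
\end{theorem}

\begin{proof}
Suppose first that the forest is a tree $T$. Root it and order it arbitrarily. Choose $u$ parallel to no edge of $\Gamma$ or $\Gamma'$, and choose $D$ and $\delta$ so that both drawings are clear placements. Consider the morph $\mathcal M$ of Section~\ref{sec:procedure}. Steps 1 and 5 are crossing-free by Lemma~\ref{lem:radial}, and Steps 2 and 4 by Lemma~\ref{lem:slip}. For Step 3, observe that $Y_P$ is an affine function of $P$, so
\[
(1-t)Y_\Gamma+tY_{\Gamma'}=Y_{(1-t)\Gamma+t\Gamma'} .
\]
As $(1-t)\Gamma+t\Gamma'$ is a placement, this drawing is crossing-free by the first part of Lemma~\ref{lem:slip}.

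For a general forest, add a new root and join it to one vertex of each component. In both $\Gamma$ and $\Gamma'$, put the new root at a point of $\Pi$ that is not on the drawing. The new edges may create crossings. Nevertheless, no vertex lies on the subtree rooted at one of its children, so the extended drawings are clear placements for suitable $u$, $D$, and $\delta$. Construct $\mathcal M$ for the extended tree and restrict it to the forest. Steps 2, 3, and 4 are crossing-free as before, and Lemma~\ref{lem:radial} applied to the forest covers Steps 1 and 5.\qed
\end{proof}

\begin{Remark}\label{rem:bits}
Suppose that the two drawings of a tree have integer coordinates of absolute value at most $N$. Then $D=O(N)$ suffices, and (C1) holds with $1/\delta=O(N)$. For $m=8N$, the unit vector $u=(m^2-1,2m,0)/(m^2+1)$ is parallel to no edge, and (C2) holds with $1/\delta=O(N^3)$. Hence $1/\eps$ can be taken to be an integer bounded by a polynomial in $n$ and $N$. All the coordinates in $\mathcal M$ are then rational numbers with $O(n\log(nN))$ bits.
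\end{Remark}

\section{Morphing to an upward drawing in three steps}\label{sec:three}

In this section we show that the last three steps of $\mathcal M$ can be replaced by a single one when $\Gamma'$ is strictly upward. The resulting bound matches Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:three}
Let $\Gamma$ and $\Gamma'$ be planar straight-line drawings of a tree $T$, where $\Gamma'$ is strictly upward. Then there is a crossing-free 3D morph from $\Gamma$ to $\Gamma'$ with three steps. This bound is optimal in the worst case.
\end{theorem}

\begin{proof}
Choose the root and the $y$-axis so that every vertex is above its children in $\Gamma'$. After a slight rotation of the $x$- and $y$-axes, which preserves this property, $u=(1,0,0)$ is parallel to no edge of $\Gamma$. Order the children of each vertex $v$ as their edges leave $v$ in $\Gamma'$, from right to left. Choose $D$ and $\delta$ so that $\Gamma$ is a clear placement. By Lemmas~\ref{lem:radial} and~\ref{lem:slip}, the morph $\langle\Gamma,X_\Gamma,Y_\Gamma\rangle$ is crossing-free. We show that $\langle Y_\Gamma,\Gamma'\rangle$ is crossing-free too, if $\eps$ is small enough.

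Let $C$ be the set of all nonnegative multiples of the vectors $\Gamma'(q)-\Gamma'(p)$, where $v$ is a vertex with children $c$ and $d$ such that $c$ precedes $d$, the point $p$ is on the closed edge $vc$, and $q\in B(d)\cup\{v\}$. Each pair of edges contributes a finitely generated cone to $C$, so $C$ is closed.

We claim that $u\notin C$. Otherwise, some such $p$ and $q$ have the same $y$-coordinate in $\Gamma'$, with $q$ strictly to the right of $p$. But the path from $v$ to $q$ is $y$-monotone, starts to the left of the edge $vc$, and never meets this edge again. So it is still to the left of the edge at the height of $p$, which proves the claim. As $C$ does not depend on $\eps$, we can choose $\eps$ so that, in addition to~\eqref{eq:eps}, no vector of $C$ is within distance $2nK\eps$ of $u$.

Suppose that two distinct points $p$ and $q$ coincide during $\langle Y_\Gamma,\Gamma'\rangle$. Since both $Y_\Gamma$ and $\Gamma'$ are crossing-free, $\Gamma'(q)-\Gamma'(p)$ is a positive multiple of $Y_\Gamma(p)-Y_\Gamma(q)$. In particular, $p$ and $q$ have the same $z$-coordinate in $Y_\Gamma$. By Lemma~\ref{lem:estimates}(a), we may assume that $p\in B(c)$ and $q\in B(d)$, where $c$ and $d$ are children of a vertex $v$ and $c$ precedes $d$. By Lemma~\ref{lem:estimates}(c), the point $p$ is on the edge $vc$. Let $h$ be the common depth of $p$ and $q$ with respect to $v$. Then
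\[
Y_\Gamma(p)-Y_\Gamma(q)=w_1(p)-w_1(q)=\frac{h\,r_c}{k_cr_v}\,(u-e),
\quad\text{where}\quad e=\frac{k_cr_v}{r_c}\cdot\frac{w_1(q)}{h}.
\]
Thus $u-e\in C$. However, Lemma~\ref{lem:estimates}(b) gives $|e|\le2Kk_cr_d/r_c\le2nK\eps$, contrary to the choice of $\eps$.

The optimality of the bound is Theorem~\ref{thm:lower}.\qed
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

We have shown that five linear steps in 3D connect any two planar straight-line drawings of a forest. For trees, we have also shown that the exact worst-case number of steps is three when one of the drawings is strictly upward.

The most immediate question is whether the worst case for two arbitrary drawings is three, four, or five. In our construction, the direction in which the subtrees below a vertex $v$ slide is dictated by the position of $v$ in the input. The only purpose of Step 3 is to exchange the directions dictated by $\Gamma$ for those dictated by $\Gamma'$, and we do not know how to avoid it.

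Our drawings use a different scale for every vertex, so their resolution is exponential in $n$, although their bit size is polynomial (Remark~\ref{rem:bits}). It remains open whether a constant number of steps can be combined with the polynomial volume achieved in~\cite{grid}.

Finally, Step 2 relies on each subtree being attached to the rest of the graph by a single edge. Our results therefore do not settle the second question of Arseneva et al.~\cite{pole}, which asks whether $o(n)$ steps suffice for all planar graphs.

\end{document}
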